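\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,enumerate}
\usepackage{dsfont}
\usepackage{thmtools,thm-restate}

\numberwithin{equation}{section}
\newcommand{\1}{\mathds{1}}
\newcommand{\F}{\mathcal{F}}
\def\R{\mathbb{R}}
\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\pa{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rema}[theorem]{Remark}

\title[The Inverse Problem for Killed Processes]{The Inverse First Passage Time Problem for arbitrary killed processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kill a real-valued process at rate $\lambda$ while it is below a barrier $b$. The \textit{inverse first passage time problem} for the killed process asks for a barrier that produces a given survival function. Ettinger, Hening and Wong (Annals of Applied Probability 30:1251--1275, 2020) solved it for Brownian motion when the hazard rate is continuous and strictly between $0$ and $\lambda$. We solve it for every measurable process whose marginals have no atoms, with no Markov property and no regularity of the paths. A survival function is attained if and only if it has a hazard rate with values in $[0,\lambda]$, and it determines the killing time almost surely. The condition on atoms is necessary. The result holds for all bounded monotone killing profiles and settles, in corrected form, the conjecture of those authors on killed diffusions.

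For smooth diffusions we prove that the barrier is exactly as smooth as the hazard rate. For Brownian motion this extends to real analyticity. For continuous processes we show that, as $\lambda\to\infty$, the solution converges to the solution of the classical inverse problem whenever the latter exists.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $(X_t)_{t\geq0}$ be a real-valued process on a probability space $(\Omega,\F,\Pr)$. Our only standing assumption is that $(t,\omega)\mapsto X_t(\omega)$ is jointly measurable. A \textit{barrier} is a Borel function $b:\R_+\to[-\infty,\infty]$, and its first passage time is
\begin{equation}\label{e:hard}
\hat\tau:=\inf\{t>0: X_t\leq b(t)\}.
\end{equation}
The classical \textit{inverse first passage time problem (IFPT)}, which goes back to Shiryaev, prescribes the law of $\hat\tau$ and asks for $b$. It arises in the calibration of default models \cite{HW01}. For Brownian motion and diffusions, existence and uniqueness are treated in \cite{A81,CCCS11,EJ16,BEES18}, and smoothness of the barrier in \cite{CCS22}. More general processes are studied in \cite{KS23}.

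Ettinger, Evans and Hening \cite{EEH14} proposed to kill the process at a finite rate instead. Fix $\lambda\in(0,\infty)$ and a non-increasing function $\psi:\R\to[0,1]$ with limits $\psi(-\infty)=1$ and $\psi(\infty)=0$. The main example is $\psi=\1_{(-\infty,0]}$. Let $U$ be a mean one exponential variable independent of $X$, and set
\[
\tau_b:=\inf\left\{t>0:\lambda\int_0^t\psi(X_s-b(s))\,ds>U\right\}.
\]
This leads to two questions.
\begin{itemize}
\item The \textit{first passage time problem for the killed process}: given $b$, compute
\[
G_b(t):=\Pr\{\tau_b>t\}=\E\left[\exp\left(-\lambda\int_0^t\psi(X_s-b(s))\,ds\right)\right].
\]
\item The \textit{inverse first passage time problem for the killed process (IFPTK)}: given $G$, decide whether $G=G_b$ for some barrier $b$, and whether $G$ determines $b$.
\end{itemize}

The IFPTK was solved in \cite{EEH14} for Brownian motion with a smooth positive initial density, smooth $\psi$ and $G\in C^2$. Ettinger, Hening and Wong \cite[Theorem 1.8]{EHW20} treated the indicator. They obtained a unique continuous barrier for Brownian motion with a positive initial density in $H^2(\R)$, provided that $G\in C^1$ and
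\begin{equation}\label{e:strict}
0<-G'(t)<\lambda G(t).
\end{equation}
They also conjectured a version for one-dimensional diffusions. Klump and Kolb \cite{KK24} gave a probabilistic proof, based on discretization and stochastic orders. It relaxes the hypotheses on the initial law and extends to suitable order-preserving Markov processes, diffusions among them. They too work with continuous barriers and with $G\in C^1$ satisfying \eqref{e:strict}. Mercer \cite{M26} recently obtained the Brownian solutions as limits of particle systems. Klump and Savov \cite[Section 1]{KS23} ask whether the theory extends to processes with jumps.

The killing rate lies between $0$ and $\lambda$, hence so does the hazard rate of $\tau_b$. We will see that there is no other restriction.

\begin{defin}[Compatibility Condition]\label{d:comp}
A function $G$ on $\R_+$ is compatible if $G(t)=\exp(-\int_0^th(s)\,ds)$ for a Borel function $h:\R_+\to[0,\lambda]$, called its hazard rate. Equivalently, $G(0)=1$, $G$ is locally absolutely continuous, and $0\leq-G'\leq\lambda G$ a.e.
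\end{defin}

We say that a time $t$ is \textit{regular} if $\psi$ is continuous or the law of $X_t$ has no atoms. Our main theorem describes the map $b\mapsto G_b$ completely.

\begin{restatable}{theorem}{main}\label{t:main}
Let $X$ be a measurable real-valued process.
\begin{enumerate}[(i)]
\item Every $G_b$ is compatible. Every compatible function is of the form $G_b$ if and only if almost every $t$ is regular.
\item Let $b_1,b_2$ be barriers and $D:=G_{b_1}'-G_{b_2}'$. Then, for all $t$,
\[
\Pr\{\tau_{b_2}\leq t<\tau_{b_1}\}\leq\int_0^tD(s)^+\,ds,
\]
and, for almost all $t$,
\[
\lambda\,\E\left|\psi(X_t-b_1(t))-\psi(X_t-b_2(t))\right|\leq e^{\lambda t}\left(|D(t)|+\lambda\int_0^t|D(s)|\,ds\right).
\]
In particular, $G_{b_1}=G_{b_2}$ implies $\tau_{b_1}=\tau_{b_2}$ a.s. If the law of $X_t$ has support $\R$ for almost every $t$, it also implies $b_1=b_2$ a.e.
\item Let $X$ be continuous in probability on an interval $I\subset\R_+$. Suppose that every $t\in I$ is regular and that the law of $X_t$ has support $\R$ for every $t\in I$. Then a barrier $b$ agrees a.e.\ on $I$ with a continuous map $I\to[-\infty,\infty]$ if and only if $G_b\in C^1(I)$. This map is finite at $t$ if and only if $0<-G_b'(t)<\lambda G_b(t)$.
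\end{enumerate}
\end{restatable}

The hypotheses of part (iii) hold on $(0,\infty)$ for Brownian motion with any initial law, for every L\'evy process of unbounded variation, and for fractional Brownian motion. Parts (i) and (ii) also cover path-dependent processes and piecewise constant hazard rates. The hazard rate may equal $0$ or $\lambda$ on arbitrary Borel sets. We prove three further results.
\begin{itemize}
\item The conjecture of \cite{EHW20} holds for all non-exploding diffusions considered there, after some corrections to its statement (Theorem \ref{t:diff}).
\item For smooth diffusions and the indicator profile, a continuous real-valued barrier is $C^r$ if and only if the hazard rate is $C^r$, for every $r\in[0,\infty]$. For Brownian motion the same is true of real analyticity (Theorem \ref{t:reg}). We do not prove analyticity for other diffusions.
\item Existence in Theorem \ref{t:main} fails at $\lambda=\infty$. However, for continuous processes, our solution converges to the classical one as $\lambda\to\infty$ whenever the latter exists (Theorem \ref{t:limit}).
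\end{itemize}

The proof of Theorem \ref{t:main} works with the conditional survival probability given the whole path, rather than with the density of the surviving particles. This is why the Markov property plays no role. For existence we carry the monotone iteration of \cite{EHW20} over to this setting. For uniqueness we compare two barriers with their maximum. That device was introduced by Loynes \cite{L70} for Root's embedding; see also \cite{BEES18} in connection with the classical IFPT.

\textbf{Structure of the Paper.} Section \ref{s:linear} treats a prescribed killing rate and proves the comparison estimate. Section \ref{s:scheme} sets up the iteration. Section \ref{s:exist} proves Theorem \ref{t:main} and extends it to marginals with atoms and to unbounded profiles. Sections \ref{s:diff}, \ref{s:reg} and \ref{s:limit} contain the three results just listed. A smoothing lemma is proved in the appendix.

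\textbf{List of Notation.}
\begin{itemize}
\item $\R_+:=[0,\infty)$, and $\vee$, $\wedge$ denote maximum and minimum.
\item $K_t(\beta):=\lambda\psi(X_t-\beta)$ for $\beta\in[-\infty,\infty]$.
\item For integer $r$, $C^r(I)$ has its usual meaning. For other $r>0$ it consists of the functions whose derivative of order $\lfloor r\rfloor$ is locally H\"older with exponent $r-\lfloor r\rfloor$. We write $C^r(I;E)$ for functions with values in a Hilbert space $E$.
\end{itemize}

\section{The Linear Problem}\label{s:linear}

A \textit{rate} is a process $k_t=\kappa(t,X_t)$ with $\kappa:\R_+\times\R\to[0,\lambda]$ Borel. For a rate $k$ put $\tau^k:=\inf\{t>0:\int_0^tk_s\,ds>U\}$ and
\[
Z^k_t:=\exp\left(-\int_0^tk_s\,ds\right),\qquad G^k(t):=\E Z^k_t,\qquad g^k(t):=\E[Z^k_tk_t].
\]
A barrier $b$ gives the rate $k_t=K_t(b(t))$, for which $\tau^k=\tau_b$ and $G^k=G_b$. In this case we also write $Z^b$ for $Z^k$.

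\begin{lemma}\label{l:linear}
For every rate $k$ we have $e^{-\lambda t}\leq Z^k_t\leq1$ and
\begin{equation}\label{e:linear}
Z^k_t=1-\int_0^tZ^k_sk_s\,ds,\qquad G^k(t)=1-\int_0^tg^k(s)\,ds.
\end{equation}
The function $G^k$ is compatible. Given $X$, the time $\tau^k$ has survival function $Z^k_t$, and density $Z^k_tk_t$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
The first identity is the chain rule for absolutely continuous functions, and the second follows by Fubini's theorem. Clearly $0\leq g^k\leq\lambda G^k$. The last assertion holds because $U$ is exponential and independent of $X$.
\end{proof}

Call two rates \textit{ordered} if for each $t$ either $\kappa^1(t,\cdot)\leq\kappa^2(t,\cdot)$ or $\kappa^2(t,\cdot)\leq\kappa^1(t,\cdot)$. The direction may depend on $t$. The rates of any two barriers are ordered.

\begin{prop}[Comparison]\label{p:comp}
Let $k^1,k^2$ be ordered rates, and write $Z^i,\tau^i,g^i$ for the associated objects. For all $t\geq0$,
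\begin{gather}
\Pr\{\tau^2\leq t<\tau^1\}=\E(Z^1_t-Z^2_t)^+\leq\int_0^t(g^2-g^1)^+\,ds,\label{e:comp1}\\
\E|k^1_t-k^2_t|\leq e^{\lambda t}\left(|g^1(t)-g^2(t)|+\lambda\int_0^t|g^1-g^2|\,ds\right).\label{e:comp2}
\end{gather}
\end{prop}
\begin{proof}
The equality in \eqref{e:comp1} follows by conditioning on $X$. Let $k:=k^1\vee k^2$, so that $Z^k\leq Z^1\wedge Z^2$. For each $s$ there is a non-random $i\in\{1,2\}$ with $k_s=k^i_s$. Hence
\[
g^k(s)=\E[Z^k_sk^i_s]\leq\E[Z^i_sk^i_s]\leq g^1(s)\vee g^2(s).
\]
By \eqref{e:linear},
\[
\E(Z^1_t-Z^2_t)^+\leq\E(Z^1_t-Z^k_t)=\int_0^t(g^k-g^1)\,ds\leq\int_0^t(g^2-g^1)^+\,ds.
\]
Exchanging the indices and adding gives $\E|Z^1_t-Z^2_t|\leq\int_0^t|g^1-g^2|\,ds$. Finally, $k^1_t-k^2_t$ has a non-random sign, so
\[
e^{-\lambda t}\,\E|k^1_t-k^2_t|\leq\left|\E[Z^1_t(k^1_t-k^2_t)]\right|=\left|g^1(t)-g^2(t)+\E[(Z^2_t-Z^1_t)k^2_t]\right|.
\]
This gives \eqref{e:comp2}.
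\end{proof}

\begin{rema}
The bound \eqref{e:comp1} is sharp. If $g^1\leq g^2$ on $[0,t]$, then exchanging the indices shows that $Z^2_t\leq Z^1_t$ a.s., and \eqref{e:comp1} is an equality.
\end{rema}

\begin{lemma}\label{l:strict}
If the law of $X_t$ has support $\R$ and $\beta<\beta'$ in $[-\infty,\infty]$, then $\Pr\{K_t(\beta)<K_t(\beta')\}>0$.
\end{lemma}
\begin{proof}
By monotonicity we may take $\beta,\beta'$ finite. Put $\delta:=\beta'-\beta$. Since $\psi$ is monotone and not constant, $\psi(y-\delta/2)>\psi(y)$ for some $y$. Then $\psi(z-\delta)>\psi(z)$ for all $z\in(y,y+\delta/2)$, and $X_t-\beta$ lies in this interval with positive probability.
\end{proof}

\section{Approximate Scheme}\label{s:scheme}

In this section almost every $t$ is assumed regular. The law of $X_t$ has an atom exactly when $(\Pr\otimes\Pr)\{X_t(\omega)=X_t(\omega')\}>0$. So the set $N$ of irregular times is Borel, and it is null. Since $\psi$ has countably many discontinuities, dominated convergence gives the following property for $t\notin N$.
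\begin{enumerate}
\item[(P)] The map $\beta\mapsto K_t(\beta)$ is non-decreasing and is continuous from $[-\infty,\infty]$ to $L^1(\Pr)$. Its values at the endpoints are $0$ and $\lambda$.
\end{enumerate}

Let $G$ be compatible with hazard rate $h$, and put $g:=hG$. We iterate as follows.
\begin{enumerate}[(i)]
\item Start from $Z^1\equiv1$.
\item Given $Z^n$, set $b_n:=-\infty$ on $N$ and
\begin{equation}\label{e:bn}
b_n(t):=\min\{\beta\in[-\infty,\infty]:\E[Z^n_tK_t(\beta)]\geq g(t)\},\qquad t\notin N.
\end{equation}
\item Given $b_n$, set $k^n_t:=K_t(b_n(t))$ and $Z^{n+1}:=Z^{b_n}$.
\end{enumerate}

\begin{prop}[Solvability of the Scheme]\label{p:scheme}
Each $b_n$ is a well-defined barrier. For all $n\geq1$ and $t\geq0$ we have $Z^{n+1}_t\leq Z^n_t$, $b_{n+1}(t)\geq b_n(t)$ and
\begin{equation}\label{e:rate}
0\leq\E Z^n_t-G(t)\leq\frac{(\lambda t)^n}{n!}.
\end{equation}
\end{prop}
\begin{proof}
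Put $\varepsilon_n(t):=\E Z^n_t-G(t)$, and suppose that $\varepsilon_n\geq0$. For $t\notin N$, property (P) shows that $\beta\mapsto\E[Z^n_tK_t(\beta)]$ increases continuously from $0$ to $\lambda\E Z^n_t\geq g(t)$. Thus the minimum in \eqref{e:bn} exists and
\begin{equation}\label{e:constraint}
\E[Z^n_tk^n_t]=g(t),\qquad t\notin N.
\end{equation}
The function $b_n$ is Borel because, off $N$, $b_n(t)\leq\beta$ is equivalent to $\E[Z^n_tK_t(\beta)]\geq g(t)$. By \eqref{e:linear} and \eqref{e:constraint},
\begin{equation}\label{e:eps}
\varepsilon_{n+1}(t)=\int_0^t\E[(Z^n_s-Z^{n+1}_s)k^n_s]\,ds.
\end{equation}

We now show by induction that $\varepsilon_n\geq0$ and $Z^{n+1}\leq Z^n$. Both are clear for $n=1$. If they hold for $n$, then $\varepsilon_{n+1}\geq0$ by \eqref{e:eps}, so $b_{n+1}$ is defined. The inequality $Z^{n+1}\leq Z^n$ and \eqref{e:bn} give $b_{n+1}\geq b_n$. Hence $Z^{n+2}\leq Z^{n+1}$.

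Finally, \eqref{e:eps} gives $\varepsilon_{n+1}(t)\leq\lambda\int_0^t(\varepsilon_n-\varepsilon_{n+1})\,ds\leq\lambda\int_0^t\varepsilon_n\,ds$. Since $\varepsilon_1(t)=1-G(t)\leq\lambda t$, this proves \eqref{e:rate}.
\end{proof}

\section{Existence and Uniqueness}\label{s:exist}

\subsection{Convergence of the scheme}\label{ss:conv}
In the setting of Section \ref{s:scheme}, let $b:=\sup_nb_n$ and $k_t:=K_t(b(t))$. By (P), $k^n_s\to k_s$ in $L^1(\Pr)$ for every $s\notin N$. Therefore
\[
\E|Z^{n+1}_t-Z^b_t|\leq\int_0^t\E|k^n_s-k_s|\,ds\longrightarrow0.
\]
Together with \eqref{e:rate}, this shows that $G_b=G$.

\subsection{Uniqueness}\label{ss:unique}
Apply Proposition \ref{p:comp} to the rates of $b_1$ and $b_2$. Since $g^2-g^1=D$ a.e., we obtain both estimates in Theorem \ref{t:main}(ii). If $D=0$ a.e., the first estimate at rational times, used with both orderings of the indices, gives $\tau_{b_1}=\tau_{b_2}$ a.s. The second gives $K_t(b_1(t))=K_t(b_2(t))$ a.s.\ for almost every $t$. Under the support condition, Lemma \ref{l:strict} then yields $b_1=b_2$ a.e. The same argument shows that $G_b$ restricted to $[0,T]$ determines $b$ a.e.\ on $[0,T]$.

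\subsection{Necessity of the condition on atoms}\label{ss:atoms}
Suppose that the irregular times have positive measure. Then $\psi$ has a jump at some point $d$. By Fubini's theorem there is an $\omega_0$ such that the Borel function $a(t):=X_t(\omega_0)$ satisfies $\Pr\{X_t=a(t)\}>0$ for a set of $t$ of positive measure.

Choose $\theta\in(\psi(d+),\psi(d-))$ with $\theta\neq\psi(d)$. Then $\theta$ is not a value of $\psi$. Let $\tilde\psi$ equal $\theta$ at $d$ and agree with $\psi$ elsewhere. Put $c:=a-d$ and $k_t:=\lambda\tilde\psi(X_t-c(t))$. The function $G^k$ is compatible by Lemma \ref{l:linear}.

Let $b$ be any barrier. If $b(t)<c(t)$, then $\psi(\cdot-b(t))\leq\tilde\psi(\cdot-c(t))$. If $b(t)>c(t)$, the reverse inequality holds. If $b(t)=c(t)$, the two functions differ at just one point. So $k$ and the rate of $b$ are ordered. If $G_b=G^k$, then \eqref{e:comp2} gives $K_t(b(t))=k_t$ a.s.\ for almost every $t$. This is impossible, since $k_t=\lambda\theta$ on $\{X_t=a(t)\}$. Hence no barrier attains $G^k$.

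\subsection{Continuity of the barrier}\label{ss:cont}
Assume the hypotheses of Theorem \ref{t:main}(iii), and let
\[
\Phi(t,\beta):=\E[Z^b_tK_t(\beta)],\qquad(t,\beta)\in I\times[-\infty,\infty].
\]
If $(t_n,\beta_n)\to(t,\beta)$, then $X_{t_n}-\beta_n\to X_t-\beta$ in probability. Almost surely the limit is a continuity point of $\psi$ on $[-\infty,\infty]$. Since $Z^b$ is continuous and bounded, $\Phi$ is jointly continuous. By Lemma \ref{l:strict}, $\Phi(t,\cdot)$ increases strictly from $0$ to $\lambda G_b(t)$. By Lemma \ref{l:linear},
\begin{equation}\label{e:Phi}
-G_b'(t)=\Phi(t,b(t))\quad\mbox{for a.e. }t\in I.
\end{equation}
If $b$ has a continuous version on $I$, it follows that $G_b\in C^1(I)$ and that this version satisfies \eqref{e:Phi} at every $t\in I$.

Conversely, let $G_b\in C^1(I)$. Then $0\leq-G_b'\leq\lambda G_b$ throughout $I$. So for each $t\in I$ there is exactly one $\tilde b(t)\in[-\infty,\infty]$ with $\Phi(t,\tilde b(t))=-G_b'(t)$. The map $\tilde b$ has a closed graph and takes values in a compact space, so it is continuous. It equals $b$ a.e.\ by \eqref{e:Phi}, and it is finite exactly where $0<-G_b'<\lambda G_b$.

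\subsection{The solution to the IFPTK}
We can now collect the results.
\main*
\begin{proof}
Part (i) follows from Lemma \ref{l:linear} and Sections \ref{ss:conv} and \ref{ss:atoms}. Parts (ii) and (iii) were proved in Sections \ref{ss:unique} and \ref{ss:cont}.
\end{proof}

\subsection{Two extensions}
For the indicator profile, atoms can be handled by allowing partial killing on the barrier itself. No hypothesis on $X$ then remains.

\begin{prop}
For every measurable process $X$ and every compatible $G$, there are Borel functions $b:\R_+\to[-\infty,\infty]$ and $p:\R_+\to[0,1]$ such that
\[
k_t=\lambda\1_{\{X_t<b(t)\}}+\lambda p(t)\1_{\{X_t=b(t)\}}
\]
satisfies $G^k=G$. Among rates of this form, $k$ is unique $dt\otimes\Pr$-a.e.
\end{prop}
\begin{proof}
For $q\in[0,1]$ let $\beta_t(q):=\inf\{x\in\R:\Pr\{X_t\leq x\}\geq q\}$. Choose $p_t(q)\in[0,1]$ so that
\[
\tilde K_t(q):=\lambda\1_{\{X_t<\beta_t(q)\}}+\lambda p_t(q)\1_{\{X_t=\beta_t(q)\}}
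\]
has mean $\lambda q$, with $p_t(q)=1$ if $\beta_t(q)$ is not an atom. This family is jointly measurable. For every $t$ it satisfies (P), with parameter interval $[0,1]$. Sections \ref{s:scheme} and \ref{ss:conv} use nothing else about $K$, so they give existence. Any two rates of the stated form are ordered, so \eqref{e:comp2} gives uniqueness.
\end{proof}

The second extension covers unbounded profiles such as $\psi(x)=e^{-x}$, for which the hazard rate need not be bounded.

\begin{prop}
Let $\lambda=1$ and let $\psi:\R\to[0,\infty)$ be non-increasing, with $\psi(-\infty)=\infty$ and $\psi(\infty)=0$. Suppose that almost every $t$ is regular and satisfies $\E\psi(X_t-\beta)<\infty$ for all $\beta\in\R$. Let $G(t)=\exp(-\int_0^th\,ds)$ with $h\geq0$ locally integrable on $\R_+$. Then $G=G_b$ for a barrier $b$ such that $Z^b$ has a.s.\ continuous paths. All such barriers give a.s.\ the same $\tau_b$.
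\end{prop}
\begin{proof}
For an unbounded rate we have $\int_0^tZ^k_sk_s\,ds\leq1-Z^k_t$, with equality exactly when $Z^k$ is continuous on $[0,t]$. Here $0\cdot\infty=0$.

Run the same scheme. Off a null set of times, $K_t$ is $L^1$-continuous on $[-\infty,\infty)$ and tends to $\infty$ as $\beta\to\infty$. So $b_n(t)<\infty$ is defined whenever $\E Z^n_t\geq G(t)$. By \eqref{e:constraint}, $\int_0^tZ^n_sk^n_s\,ds<\infty$ a.s., and by induction every $Z^n$ is a.s.\ positive. Hence \eqref{e:linear} holds for $k^n$, and the monotonicity in Proposition \ref{p:scheme} is unchanged.

Let $Z:=\lim Z^n$ and $b:=\sup b_n$. Since $\E Z_t\geq G(t)>0$ and $\E[Z_tk^n_t]\leq g(t)$, we have $b<\infty$ a.e. Put $k_t:=K_t(b(t))$. Monotone convergence gives $Z=Z^k$. Dominated convergence gives $\E[Z_tk_t]=g(t)$ and $\E[Z^{n+1}_tk^n_t]\to g(t)$ for a.e.\ $t$. As $\E[Z^{n+1}_tk^n_t]\leq g(t)$, it follows that
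\[
\E Z_t=G(t)=1-\E\int_0^tZ_sk_s\,ds.
\]
Thus $Z$ is a.s.\ continuous and $G_b=G$.

For uniqueness, suppose that $Z^{k^1}$ and $Z^{k^2}$ are continuous. Then so is $Z^{k^1\vee k^2}$, because it lies between their product and their minimum. Hence the proof of \eqref{e:comp1} applies.
\end{proof}

\section{Killed Diffusions}\label{s:diff}

We return to bounded profiles. Let $X=Y$ be a non-exploding solution of
\begin{equation}\label{e:SDE}
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dB_t
\end{equation}
on $\R$, where $B$ is a Brownian motion, $\mu$ and $\sigma$ are continuous, and $\sigma>0$. The speed density is
\[
m(x):=\frac{2}{\sigma^2(x)}\exp\left(\int_0^x\frac{2\mu(y)}{\sigma^2(y)}\,dy\right).
\]
With respect to $m(x)\,dx$, the process has a transition density that is continuous, symmetric and strictly positive \cite[Section 4.11]{IM65}. Its semigroup $(P_t)$ is therefore self-adjoint on $H:=L^2(m\,dx)$. The generator $L\leq0$ acts on its domain as $\frac12\sigma^2\pa_x^2+\mu\pa_x$. Let $V:=D((-L)^{1/2})$. For Brownian motion, $V=H^1(\R)$ and $D(L)=H^2(\R)$.

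Suppose that $Y_0$ has a density $f$ with $u_0:=f/m\in H$, and write $c_t(x):=\lambda\psi(x-b(t))$. The constrained system of \cite[Section 7]{EHW20} is
\begin{equation}\label{e:system}
\pa_tu=Lu-c_tu,\qquad u(0)=u_0,\qquad\int_\R u(t,x)m(x)\,dx=G(t).
\end{equation}
By a \textit{solution on $[0,T]$} we mean a barrier $b$ and a function $u\in C([0,T];H)$ that satisfy, for $t\in[0,T]$, the integral constraint and
\begin{equation}\label{e:mild}
u(t)=P_tu_0-\int_0^tP_{t-s}(c_su(s))\,ds.
\end{equation}

\begin{lemma}\label{l:FK}
For every barrier $b$, equation \eqref{e:mild} has exactly one solution in $C([0,T];H)$. It is given by
\begin{equation}\label{e:FK}
u(t,x)m(x)\,dx=\Pr\{Y_t\in dx,\ \tau_b>t\}
\end{equation}
and belongs to $L^2(0,T;V)$. If $u_0\in V$, it belongs to
\[
\mathcal W:=C([0,T];V)\cap L^2(0,T;D(L))\cap H^1(0,T;H).
\]
\end{lemma}
\begin{proof}
Uniqueness follows from Gr\"onwall's inequality. The law of $Y_t$ has $m$-density $P_tu_0$. Hence \eqref{e:FK} defines a function $u(t)$ with $0\leq u(t)\leq P_tu_0$, and $\|u(t)\|_H\leq\|u_0\|_H$. For bounded $\varphi\in H$, \eqref{e:linear} and the Markov property give
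\[
\E[Z^b_t\varphi(Y_t)]=\E\varphi(Y_t)-\int_0^t\E[Z^b_sc_s(Y_s)P_{t-s}\varphi(Y_s)]\,ds.
\]
By the symmetry of $P_t$, this is \eqref{e:mild} tested against $\varphi$. The forcing term $c_su(s)$ is bounded and measurable in $H$. By the spectral theorem, the integral in \eqref{e:mild} lies in $\mathcal W$. Likewise $t\mapsto P_tu_0$ lies in $C([0,T];H)\cap L^2(0,T;V)$, and in $\mathcal W$ when $u_0\in V$.
\end{proof}

\begin{theorem}\label{t:diff}
Let $Y$ be as above.
\begin{enumerate}[(i)]
\item For any initial law and any compatible $G$, there is a barrier $b$ with $G_b=G$, unique up to null sets. It has a continuous real-valued version on $(0,\infty)$ if and only if $G$ is $C^1$ and satisfies \eqref{e:strict} there. If $Y_0$ has a positive density, the same holds on $[0,\infty)$.
\item Let $u_0=f/m\in H$ and $T>0$. Then \eqref{e:system} has a solution on $[0,T]$ if and only if $G$ agrees on $[0,T]$ with a compatible function. The solution is unique, up to changing $b$ on a null set. Its barrier is the one in (i), and $u$ has all the properties in Lemma \ref{l:FK}.
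\end{enumerate}
\end{theorem}
\begin{proof}
The paths of $Y$ are continuous, and $Y_t$ has a positive density for $t>0$. So (i) follows from Theorem \ref{t:main}. By Lemma \ref{l:FK}, a pair $(u,b)$ solves \eqref{e:system} exactly when $u$ is given by \eqref{e:FK} and $G_b=G$ on $[0,T]$. Now (ii) follows from (i) and Section \ref{ss:unique}.
\end{proof}

\begin{rema}
Theorem \ref{t:diff} settles \cite[Conjecture 7.1]{EHW20} with three corrections to its statement. The bound on the hazard rate has to be added, since $G(t)=e^{-2\lambda t}$ is never attained. Non-explosion has to be assumed, since it fails for $\sigma=1$ and $\mu(x)=x^3$. Finally, first order regularity in $x$ up to $t=0$ requires the same regularity of the initial datum; we measure it in the spaces attached to the speed measure. For Brownian motion we recover \cite[Theorem 1.8]{EHW20}, with $H^1$ in place of $H^2$ initial data.
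\end{rema}

\section{Regularity of the Barrier}\label{s:reg}

The following equivalence identifies the optimal regularity of the barrier.

\begin{theorem}\label{t:reg}
Let $\psi=\1_{(-\infty,0]}$, and let $X=Y$ be a non-exploding solution of \eqref{e:SDE} with $\mu,\sigma\in C^\infty(\R)$, $\sigma>0$ and any initial law. Let the barrier $b$ be real-valued and continuous on an open interval $I\subset(0,\infty)$, and let $h:=-G_b'/G_b$. Then, for every $r\in[0,\infty]$,
\[
b\in C^r(I)\quad\Longleftrightarrow\quad h\in C^r(I).
\]
If $Y$ is a Brownian motion, then $b$ is real analytic on $I$ if and only if $h$ is.
\end{theorem}

For example, Brownian motion started from a point has an exponential lifetime of rate $\alpha\in(0,\lambda)$ under a barrier that is real analytic on $(0,\infty)$.

\begin{proof}
Let $g:=-G_b'$, which is continuous on $I$ by Theorem \ref{t:main}(iii). The relations $g=hG_b$ and $G_b'=-g$ show that $g$ and $h$ have the same regularity, so we work with $g$. It suffices to treat finite $r$ and the analytic case. The map $x\mapsto\int_0^xdz/\sigma(z)$ is a smooth increasing diffeomorphism onto an open interval $J$. Applying it to $Y$ and to $b$, we may assume that $Y$ lives on $J$, that $\sigma=1$, and that $\mu\in C^\infty(J)$.

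\textit{Step 1: the case $r\leq1$.} The Lebesgue density $q(t,x)$ of $Y_t$ is positive, and it is smooth for $t>0$ because it solves the forward equation. The function $F(t,x):=\Pr\{Y_t\leq x,\ \tau_b>t\}$ is continuous for $t>0$, and $w:=\pa_xF$ satisfies $e^{-\lambda t}q\leq w\leq q$.

For $\zeta\in C_c^\infty(J)$, apply It\^o's formula to $Z^b_t\varphi(Y_t)$ with $\varphi(y):=\int_y^\infty\zeta(x)\,dx$. Since $\E[Z^b_t\varphi(Y_t)]=\int\zeta(x)F(t,x)\,dx$, we obtain, in distributions on $I\times J$,
\begin{equation}\label{e:F}
\pa_tF=\tfrac12\pa_xw-\mu w-\lambda F(t,x\wedge b(t)).
\end{equation}
Differentiating in $x$ gives
\begin{equation}\label{e:w}
\pa_tw-\tfrac12\pa_x^2w+\pa_x(\mu w)=-\lambda\1_{\{x\leq b(t)\}}w.
\end{equation}
The right side is locally bounded. By interior $L^p$ regularity \cite[Chapter IV]{LSU68} and hypoellipticity, $\pa_tw$, $\pa_xw$ and $\pa_x^2w$ lie in $L^p_{loc}$ for all $p<\infty$, and $w$ is smooth off the graph of $b$. By the parabolic Sobolev embedding \cite[Lemma II.3.3]{LSU68}, $w$ and $\pa_xw$ are continuous.

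So \eqref{e:F} shows that $F\in C^1(I\times J)$, with $\pa_xF>0$. By \eqref{e:Phi},
\begin{equation}\label{e:level}
\lambda F(t,b(t))=g(t),\qquad t\in I.
\end{equation}
Since $(t,x)\mapsto(t,F(t,x))$ is a $C^1$ diffeomorphism onto its image, the equivalence follows for $r\leq1$.

\textit{Step 2: the moving frame.} Let $r>1$, and assume that one of $b,g$ is in $C^r(I)$. By Step 1 both are in $C^1(I)$. The assertion is local, so we may shrink $I$ and fix $\varepsilon>0$ with $b(t)+[-2\varepsilon,2\varepsilon]\subset J$ for $t\in I$. Take $\chi\in C_c^\infty((-2\varepsilon,2\varepsilon))$ equal to $1$ on $[-\varepsilon,\varepsilon]$, and put
\[
\tilde w(t,y):=w(t,y+b(t)),\qquad a(t,y):=b'(t)-\mu(y+b(t)),\qquad v:=\chi\tilde w.
\]
Then $v\in H^1_{loc}(I;L^2(\R))\cap L^2_{loc}(I;H^2(\R))$, and \eqref{e:w} becomes $\pa_tv=Av+R$, where
\[
A:=\tfrac12\pa_y^2-\lambda\1_{(-\infty,0]},\qquad R:=\pa_y(av)-\chi'\pa_y\tilde w-(\tfrac12\chi''+a\chi')\tilde w.
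\]
The discontinuity now sits in an operator that does not depend on time. Differentiating \eqref{e:level} and using \eqref{e:F}, we find
\begin{equation}\label{e:ODE}
\lambda^{-1}g'(t)+g(t)=\big(b'(t)-\mu(b(t))\big)v(t,0)+\tfrac12\pa_yv(t,0),\qquad v(t,0)>0.
\end{equation}

\textit{Step 3: the case $r>1$.} Let $E:=H^{7/4}(\R)$. The maps $z\mapsto z(0)$ and $z\mapsto z'(0)$ are bounded linear functionals on $E$. Consider the statement
\[
\mathrm S(\rho):\qquad b'\in C^\rho(I)\quad\mbox{and}\quad v\in C^\rho(I;E).
\]
Since $R$ is locally bounded in $L^2(\R)$, Lemma \ref{l:smooth} gives $\mathrm S(0)$.

Suppose that $\mathrm S(\rho)$ holds for some $0\leq\rho<r-1$. Then $\pa_y(av)\in C^\rho(I;L^2(\R))$. The other terms of $R$ lie in the same space, because they are supported in $\varepsilon\leq|y|\leq2\varepsilon$, where $w$ is smooth. Lemma \ref{l:smooth} gives $v\in C^{\rho+1/9}(I;E)$. So $v(\cdot,0)$ and $\pa_yv(\cdot,0)$ belong to $C^{\rho+1/9}(I)$.

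Put $\rho':=(\rho+1/9)\wedge(r-1)$. If $b\in C^r(I)$, then trivially $b'\in C^{\rho'}(I)$. If $g\in C^r(I)$, the same follows by solving \eqref{e:ODE} for $b'$. Thus $\mathrm S(\rho')$ holds, and after finitely many steps we reach $\mathrm S(r-1)$. Hence $b\in C^r(I)$. By \eqref{e:ODE}, also $\lambda^{-1}g'+g\in C^{r-1}(I)$, so $g\in C^r(I)$.

\textit{Step 4: analyticity.} Let $Y$ be a Brownian motion, and assume that one of $b,g$ is analytic. For $t>0$ the function $w(t)$ is bounded and integrable, so it lies in $L^2(\R)$. Restart the process at positive times and apply Lemma \ref{l:FK}. We get first that $w(t)\in H^1(\R)$ for a.e.\ $t$, and then that
\[
w\in C(I;H^1(\R))\cap L^2_{loc}(I;H^2(\R))\cap H^1_{loc}(I;L^2(\R)).
\]
So Steps 2 and 3 apply with $\chi\equiv1$, and $v\in C^\infty(I;E)$. By \eqref{e:ODE}, $v$ is a classical solution of $\pa_tv=Av+\mathcal N(t,v)$, where we may take either
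\[
\mathcal N(t,z):=b'(t)z'\qquad\mbox{or}\qquad\mathcal N(t,z):=\frac{\lambda^{-1}g'(t)+g(t)-\frac12z'(0)}{z(0)}\,z'.
\]
Choose the first form if $b$ is analytic, and the second if $g$ is. Then $\mathcal N$ is analytic from the open set $\{(t,z)\in I\times E:z(0)>0\}$ to $L^2(\R)$. The operator $1-A$ is sectorial on $L^2(\R)$, and $E=D((1-A)^{7/8})$.

We use the following result \cite[Theorem 3.3.3 and Corollary 3.4.6]{H81}. For a semilinear equation with a sectorial linear part, and a nonlinearity that is analytic on an open subset of $\R$ times a fractional power domain of order less than one, solutions are unique and are analytic in time, with values in that domain, after the initial time. Thus $v:I\to E$ is analytic. Equation \eqref{e:ODE} now shows that $b$ and $g$ are both analytic.
\end{proof}

\section{Large Killing Rates}\label{s:limit}

The existence statement in Theorem \ref{t:main} does not extend to the time \eqref{e:hard}. The following example is from \cite[Section 2]{KS23}. Let $X_t=|1+B_t|$ with $B_0=0$. If an upper semicontinuous barrier gives $\hat\tau$ an exponential law, it must be non-negative on a dense set of times, and hence everywhere on $(0,\infty)$. Then $\hat\tau$ is at most the hitting time of $0$. This rules out exponential laws of small rate.

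We show that for continuous processes the solutions of the IFPTK converge to a classical solution whenever there is one. This applies in particular to Brownian motion, for which a classical solution always exists \cite{KS23}.

\begin{theorem}\label{t:limit}
Let $\psi=\1_{(-\infty,0]}$. Suppose that $X$ has continuous paths and that $X_t$ has no atoms for a.e.\ $t$. Let $G(t)=\exp(-\int_0^th\,ds)$ with $h\geq0$ locally integrable on $\R_+$. For each $\lambda$, let $b_\lambda$ solve the IFPTK with killing rate $\lambda$ and hazard rate $h\wedge\lambda$, and let $\tau_\lambda$ be its killing time.

Suppose that an upper semicontinuous barrier $\hat b$ has a first passage time $\hat\tau$ with survival function $G$. Then, as $\lambda\to\infty$, $\tau_\lambda\to\hat\tau$ in probability in $[0,\infty]$, and $b_\lambda\to\hat b$ in measure with respect to $|G'(t)|\,dt$.
\end{theorem}

\begin{proof}
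Let $\nu$ be the law of $\hat\tau$ on $(0,\infty]$, and let $g:=hG$. Take $\lambda_n\to\infty$, and write $b_n$, $\tau_n$ and $g_n$ for the barrier, the killing time and its density. It suffices to prove both assertions along a subsequence. We have $g_n\leq h$ and $g_n\to g$ a.e. By Lemma \ref{l:linear}, $X_{\tau_n}\leq b_n(\tau_n)$ a.s.\ on $\{\tau_n<\infty\}$.

By tightness we may assume that $(X,\tau_n)$ converges in law in $C(\R_+)\times[0,\infty]$. Denote the limit by $(X,\tau)$. Then $\tau$ has law $\nu$. We regard $\hat\tau$ as a Borel function of the path. Define
\[
a(t):=\inf\{c\in\R:\Pr\{X_t<c,\ \tau>t\}>0\},\qquad t>0.
\]
The set $\{t:a(t)<c\}=\{t:\Pr\{X_t<c,\ \tau>t\}>0\}$ is open by Fatou's lemma.

\textit{Step 1: a.s., $X_t\geq a(t)$ for all $t\in(0,\tau)$.} Fix a rational $c$ and a countable dense subset of $\{a\geq c\}$. Almost surely, $X_t\geq c$ for all $t<\tau$ in this subset. By continuity the same holds for all $t<\tau$ in $\{a\geq c\}$. Now let $c$ vary.

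\textit{Step 2: a.s., $X_\tau\leq a(\tau)$ if $\tau<\infty$.} If $a(t)<c$, the portmanteau theorem gives $\liminf_n\Pr\{X_t<c,\ \tau_n>t\}>0$. On the other hand, for a.e.\ $t$,
\[
\Pr\{X_t\leq b_n(t),\ \tau_n>t\}=g_n(t)/\lambda_n\leq h(t)/\lambda_n\longrightarrow0.
\]
Therefore
\begin{equation}\label{e:limsup}
\limsup_nb_n(t)\leq a(t)\quad\mbox{for a.e. }t.
\end{equation}
Let $O:=\{t\in(0,T):a(t)<c\}$. By dominated convergence,
\[
\Pr\{\tau_n\in O,\ X_{\tau_n}>c\}\leq\int_Oh(t)\1_{\{b_n(t)>c\}}\,dt\longrightarrow0.
\]
The set $\{(x,t):t\in O,\ x_t>c\}$ is open, so $\Pr\{\tau\in O,\ X_\tau>c\}=0$. Take the union over rational $c$ and $T$.

\textit{Step 3: $\tau=\hat\tau$ a.s.} By upper semicontinuity, $X_{\hat\tau}\leq\hat b(\hat\tau)$ when $0<\hat\tau<\infty$. Let $\eta:=\tau\wedge\hat\tau$ and $S:=\{t>0:a(t)\leq\hat b(t)\}\cup\{\infty\}$.

If $\eta\in S$, then $\eta=\hat\tau$. Indeed, when $\eta=\tau<\infty$, Step 2 gives $X_\eta\leq\hat b(\eta)$. If $\eta\notin S$, then $\eta=\tau$. Otherwise $\eta=\hat\tau<\tau$ and $X_\eta\leq\hat b(\eta)<a(\eta)$, contrary to Step 1. So for Borel $\Gamma\subset(0,\infty]$,
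\[
\Pr\{\eta\in\Gamma\}\leq\Pr\{\hat\tau\in\Gamma\cap S\}+\Pr\{\tau\in\Gamma\setminus S\}=\nu(\Gamma).
\]
Both sides are probability measures, so $\eta$ has law $\nu$. Since $\eta\leq\tau$ and $\eta\leq\hat\tau$, the three times agree a.s.

Let $d$ be a metric for $[0,\infty]$. Given $\varepsilon>0$, choose a continuous function $\varphi$ of the path with $\E\,d(\varphi(X),\hat\tau)<\varepsilon$. Then $\E\,d(\varphi(X),\tau_n)\to\E\,d(\varphi(X),\hat\tau)$, so $\limsup_n\E\,d(\tau_n,\hat\tau)\leq2\varepsilon$. Hence $\tau_n\to\hat\tau$ in probability.

\textit{Step 4: the barriers.} We have $a\geq\hat b$, because $X_t>\hat b(t)$ on $\{\hat\tau>t\}$. Moreover $a(t)\leq\limsup_{s\uparrow t}a(s)$ for all but countably many $t$, since each set $\{a>c\}$ has only countably many points that are isolated from the left. As $\nu$ has no atoms in $(0,\infty)$, Step 1 gives $X_{\hat\tau}\geq a(\hat\tau)$ a.s.\ on $\{\hat\tau<\infty\}$. On this event, therefore,
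\[
X_{\hat\tau}=a(\hat\tau)=\hat b(\hat\tau)\quad\mbox{a.s.}
\]
By \eqref{e:limsup}, $\limsup_nb_n\leq\hat b$ a.e.\ with respect to $g\,dt$.

For the lower bound, let $C\subset\{t>0:\hat b(t)>c\}$ be compact. The set $\{(x,t):t\in C,\ x_t\leq c\}$ is closed, so
\[
\limsup_n\int_Cg_n\1_{\{b_n\leq c\}}\,dt\leq\limsup_n\Pr\{\tau_n\in C,\ X_{\tau_n}\leq c\}\leq\Pr\{\hat\tau\in C,\ X_{\hat\tau}\leq c\}=0.
\]
Since $g_n\to g$ in $L^1(C)$, inner regularity shows that the $g\,dt$-measure of $\{b_n\leq c<\hat b\}$ tends to $0$ for every $c$. Together with the upper bound, this proves convergence in measure.
\end{proof}

\appendix

\section{A Smoothing Lemma}

Let $A=\frac12\pa_y^2-\lambda\1_{(-\infty,0]}$ and $E=H^{7/4}(\R)$, as in Section \ref{s:reg}. The following is a standard consequence of parabolic smoothing, and we include the short proof.

\begin{lemma}\label{l:smooth}
Let $I$ be an open interval, and let $v\in H^1_{loc}(I;L^2(\R))\cap L^2_{loc}(I;H^2(\R))$ solve $\pa_tv=Av+R$. If $R$ is locally bounded in $L^2(\R)$, then $v\in C^{1/9}(I;E)$. If $v,R\in C^\rho(I;L^2(\R))$ with $\rho>0$, then $v\in C^{\rho+1/9}(I;E)$.
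\end{lemma}
\begin{proof}
The operator $A$ is self-adjoint and non-positive on $L^2(\R)$, with domain $H^2(\R)$. By interpolation, $E=D((1-A)^{7/8})$. Let $Q(t):=e^{t(A-1)}$ for $t>0$ and $Q(t):=0$ otherwise. In the operator norm from $L^2(\R)$ to $E$, the spectral theorem gives
\[
\|Q(t)\|\leq Ct^{-7/8}e^{-t/2},\qquad\|Q'(t)\|\leq Ct^{-15/8}e^{-t/2},\qquad t>0.
\]
Write $\Delta_\delta$ for the forward difference in time with step $\delta>0$. Using the first bound for $|t|\leq\delta$ and the second for $t>\delta$, we get $\int_\R\|\Delta_\delta Q(t)\|\,dt\leq C\delta^{1/8}$.

For $\xi\in C_c^\infty(I)$ we have $\xi v=Q*\tilde R$, where $\tilde R:=\xi R+(\xi+\xi')v$. In particular $\xi v$ is bounded and continuous in $E$. Set $\rho:=0$ in the first case of the lemma, and let $n:=\lceil\rho\rceil$. Then $\sup_t\|\Delta_\delta^n\tilde R(t)\|_{L^2}\leq C\delta^\rho$. Since $\Delta_\delta^{n+1}(\xi v)=(\Delta_\delta Q)*(\Delta_\delta^n\tilde R)$,
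\[
\sup_t\|\Delta_\delta^{n+1}(\xi v)(t)\|_E\leq C\delta^{\rho+1/8}.
\]
As $n+1>\rho+1/8$, this bound characterizes the H\"older--Zygmund class of order $\rho+1/8$. See \cite[Section 2.5.12]{T83}, applied uniformly to the scalar products of $\xi v$ with unit vectors of $E$. That class is contained in $C^{\rho+1/9}(\R;E)$, and $\xi$ was arbitrary.
\end{proof}

\end{document}
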